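\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\db}{\mathrm{dB}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\bsnr}{\mathrm{S}\wt{\mathrm{N}}\mathrm{R}}
\newcommand{\dsnr}{\Delta\snr}
\newcommand{\Md}[1]{\mathbb{M}_d[#1]}

\begin{document}

\title{The Gaussian Channel with Noisy Feedback:\\ A Short Proof of the Capacity Gap via Zero Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Gaussian channel whose receiver can talk back over a second Gaussian channel. Ben-Yishai and Shayevitz showed that the Schalkwijk-Kailath scheme, combined with modulo arithmetic, comes close to capacity in this setting after a few rounds, and they bounded the remaining gap. We give a shorter proof of their bound, with the same constants. The receiver is tuned to cancel its previous estimation error instead of minimizing the next one. Each new error is then a weighted sum of just two noise samples, and the theorem follows from a union bound, with no auxiliary system, estimator optimization or variance recursion. The same observation leads to a small modification of the scheme that removes the slight excess of transmit power neglected in the original analysis.
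\end{abstract}

\section{Introduction}

Noiseless feedback leaves the capacity of a memoryless channel unchanged \cite{Shannon}, but over the \textit{Additive White Gaussian Noise} (AWGN) channel it lets the Schalkwijk-Kailath (S-K) scheme approach capacity using only scalar operations \cite{SK,S}. Linear schemes of this kind support no positive rate once the feedback is noisy \cite{KLW}. Ben-Yishai and Shayevitz \cite{BS14} got around this obstacle, for a fixed target error probability, by having the receiver feed back its amplified estimate modulo an interval. Their main theorem bounds the \textit{capacity gap} of this scheme, now known as Modulo-SK.

The proof in \cite{BS14} introduces a second, ``coupled'' system without modulo operations, and shows that the union of the error events is equally likely in the two systems. It then finds the \textit{Minimum Mean Square Error} (MMSE) estimator in the coupled system and solves a recursion for its error variance. The passage from the resulting formula to the theorem is only indicated. The journal version \cite{BS17} takes the same route, and the coupled system is still the tool used in recent extensions \cite{Yang}. We know of no other proof.

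How much of this does the theorem need? Our answer rests on three observations:
\begin{enumerate}[(1)]
\item Each round of MMSE estimation divides the error variance by $1+\rho$, where $\rho$ is an effective \textit{Signal to Noise Ratio} ($\snr$). The theorem requires only division by $\rho$.
\item A factor of $\rho$ is exactly what \textit{zero forcing} provides. Here the receiver just undoes the scalings that were applied to its error, and subtracts the result.
\item Zero forcing erases the old error completely. Barring a modulo wrap-around, the new error consists of the two latest noise samples. All the errors can therefore be written down in advance, and their variances read off directly.
\end{enumerate}

The scheme, the theorem, the division of the error budget, and the idea of following the signals until the first wrap-around all come from \cite{BS14}. Trading MMSE scaling for zero forcing is a classical simplification. It is already made on the \textit{feedback} link in \cite{BS17}, which uses the high-$\snr$ form of the modulo-lattice modulation of Kochman and Zamir \cite{KZ}. For noiseless feedback, the high-$\snr$ scheme of Gallager and Nakibo\u{g}lu \cite[Sec.~IV]{GN} has a similar cancellation, with integer-valued errors. Our contribution is the observation that zero forcing on the forward link already yields the full theorem, together with the modification in Section~\ref{sec:implem}.

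Sections \ref{sec:setup}--\ref{sec:scheme} recall the model, two elementary tools and the scheme. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:implem} deals with the exact power constraint, and Section~\ref{sec:disc} concludes.

\section{Setup}\label{sec:setup}

We keep the notation of \cite{BS14}. Logarithms are binary, $u_\db=10\log_{10}u$, and $Q(u)$ is the probability that a standard Gaussian exceeds $u$.

Terminal A holds a message $W$, uniform on $\{1,\ldots,M\}$ with $M\ge2$, and has $N$ rounds to convey it to Terminal B. The rate is $R=\frac1N\log M$. In round $n$ the feedforward channel is used first and the feedback channel second:
\begin{equation}
Y_n=X_n+Z_n,\qquad \wt Y_n=\wt X_n+\wt Z_n .
\end{equation}
The message and all the noise samples $Z_n\sim\mathcal N(0,\sigma^2)$ and $\wt Z_n\sim\mathcal N(0,\wt\sigma^2)$ are mutually independent. Each terminal may use its past observations and shared randomness. The power constraints are
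\begin{equation}\label{eq:power}
\sum_{n=1}^N\E X_n^2\le NP,\qquad \sum_{n=1}^N\E\wt X_n^2\le N\wt P .
\end{equation}
Put $\snr=P/\sigma^2$, $\bsnr=\wt P/\wt\sigma^2$ and $\dsnr=\bsnr/\snr$. The capacity gap at rate $R$ compares $\snr$ with the Shannon limit for that rate:
\begin{equation}
\Gamma=\frac{\snr}{2^{2R}-1}.
\end{equation}

\section{Preliminaries}

\subsection{Uncoded PAM}
\textit{Pulse Amplitude Modulation} (PAM) represents the message by
\begin{equation}
\Theta=\eta\,(2W-M-1),\qquad \eta=\sqrt{3/(M^2-1)},
\end{equation}
so that $\E\Theta^2=1$. Neighboring points are $2\eta$ apart. Rounding $\Theta+\xi$ to the nearest point thus recovers $W$ whenever $|\xi|<\eta$. Define
\begin{equation}
\Gamma_0(p)=\tfrac13\left[Q^{-1}(p/2)\right]^2,\qquad 0<p<1 .
\end{equation}
If $\xi\sim\mathcal N(0,s^2)$, then $\Pr(|\xi|\ge\eta)=2Q(\eta/s)$, and hence
\begin{equation}\label{eq:pam}
M^2-1\le\frac{1}{s^2\,\Gamma_0(p)}\ \Longrightarrow\ \Pr(|\xi|\ge\eta)\le p .
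\end{equation}

\subsection{Modulo Arithmetic}
Let $\Md{u}$ be the point of $[-\frac d2,\frac d2)$ that differs from $u$ by an integer multiple of $d$. Then $\Md{u}=u$ for $|u|<\frac d2$, and $|\Md{u}|\le\min(|u|,\frac d2)$ for all $u$. If $V$ is uniform on $[-\frac d2,\frac d2)$ and independent of $U$, then $\Md{U+V}$ is uniform on the same interval, so its mean square is $d^2/12$.

\section{The Modulo-SK Scheme}\label{sec:scheme}

Let $d=\sqrt{12\wt P}$. The terminals share i.i.d.\ dithers $V_n$, uniform on $[-\frac d2,\frac d2)$ and independent of the message and the noises. The scheme of \cite{BS14} has parameters $\alpha,\beta_n,\gamma_n$, and runs as follows.
\begin{enumerate}[(A)]
\item Initialization: Terminal A sends $X_1=\sqrt P\,\Theta$, and Terminal B sets $\wh\Theta_1=Y_1/\sqrt P$.
\item Iteration: for $n=1,\ldots,N-1$,
\begin{align}
\wt X_n&=\Md{\gamma_n\wh\Theta_n+V_n},\label{eq:B}\\
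X_{n+1}&=\alpha\,\Md{\wt Y_n-\gamma_n\Theta-V_n},\label{eq:A}\\
\wh\Theta_{n+1}&=\wh\Theta_n-\beta_{n+1}Y_{n+1}.\label{eq:update}
\end{align}
\item Decoding: Terminal B rounds $\wh\Theta_N$ to the nearest PAM point. It sends nothing in round $N$.
\end{enumerate}
The dither gives $\E\wt X_n^2=\wt P$ for $n<N$, whatever the parameters. In terms of the estimation error $\eps_n=\wh\Theta_n-\Theta$, equations \eqref{eq:B} and \eqref{eq:A} combine into
\begin{equation}\label{eq:X}
X_{n+1}=\alpha\,\Md{\gamma_n\eps_n+\wt Z_n}.
\end{equation}
\textit{Aliasing} occurs when the modulo operation in \eqref{eq:X} changes its argument.

\section{Main Result}\label{sec:main}

Fix $N\ge1$ and a target error probability $p_e\in(0,1)$. Let
\begin{gather*}
\lambda=3\left[Q^{-1}\!\left(\tfrac{p_e}{4N}\right)\right]^{-2},\\
\Psi_1=1+\frac1{\lambda\,\dsnr},\qquad \Psi_2=\left(1-\frac1{\lambda\,\bsnr}\right)^{-1},\\
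G=\Gamma_0\!\left(\tfrac{p_e}2\right)^{\frac1N}(\Psi_1\Psi_2)^{\frac{N-1}N},\\
x=\frac{\snr}{G},\qquad \Psi_3=\frac{10/\ln10}{x-1}.
\end{gather*}
The quantities $\lambda,\Psi_1,\Psi_2,\Psi_3$ are those of \cite{BS14}. As is implicit there, we assume that $\Psi_2$ and $\Psi_3$ are finite and positive, that is, $\lambda\,\bsnr>1$ and $x>1$.

\begin{theorem}[{\cite[Theorem 1]{BS14}}]\label{thm}
There are parameters and a rate $R^*$ such that the scheme of Section~\ref{sec:scheme}, with $N$ rounds and any $M\le2^{NR^*}$, errs with probability less than $p_e$, and the capacity gap at rate $R^*$ satisfies
\begin{equation}\label{eq:gap}
\Gamma^*_\db<\tfrac1N\Gamma_{0,\db}\!\left(\tfrac{p_e}2\right)+\tfrac{N-1}N\left(\Psi_{1,\db}+\Psi_{2,\db}\right)+\Psi_3 .
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{BS14}, the rate is treated as a real number. We will take $2^{2NR^*}=1+x^N$. No rounding is involved if one prescribes $M$ and $\dsnr$ and solves $M^2=1+x^N$ for the required $\snr$.
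\end{remark}

\begin{remark}\label{rem:power}
In \cite{BS14}, the power constraint of Terminal A is imposed on the signal that it would send without aliasing, and the excess due to aliasing is neglected. Theorem~\ref{thm} is meant in the same sense. We will prove the explicit bound
\begin{equation}\label{eq:excess}
\E X_n^2\le P\left(1+\frac{3p_e}{2\lambda}\right),
\end{equation}
which is within $10^{-4}\,\db$ of $P$ for $p_e=10^{-6}$ and $N=20$. Section~\ref{sec:implem} removes the excess altogether.
\end{remark}

\section{Proof of Main Result}\label{sec:proof}

\subsection{Choice of the Parameters}
Let $\rho=\snr/(\Psi_1\Psi_2)$ and $s_n^2=1/(\snr\cdot\rho^{n-1})$, and choose
\begin{equation}\label{eq:param}
\alpha=\sqrt{\frac{P}{\lambda\wt P}},\quad
\gamma_n=\frac1{s_n}\sqrt{\frac{\lambda\wt P}{\Psi_2}},\quad
\beta_{n+1}=\frac1{\alpha\gamma_n}.
\end{equation}
The last choice is zero forcing. Define, directly from the noise samples,
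\begin{equation*}
\xi_1=\frac{Z_1}{\sqrt P},\quad
\xi_{n+1}=-\frac{\wt Z_n+Z_{n+1}/\alpha}{\gamma_n},\quad
S_n=\gamma_n\xi_n+\wt Z_n .
\end{equation*}
The definitions of $\Psi_1$ and $\Psi_2$ say that
\begin{equation*}
\wt\sigma^2+\frac{\sigma^2}{\alpha^2}=\frac{\lambda\wt P\,\Psi_1}{\snr},\qquad
\frac{\lambda\wt P}{\Psi_2}+\wt\sigma^2=\lambda\wt P .
\end{equation*}
By the first identity, $\xi_{n+1}$ has variance $s_n^2/\rho=s_{n+1}^2$, and $\xi_1$ has variance $s_1^2$. The second then gives the variance of $S_n$, because $\xi_n$ does not involve $\wt Z_n$. Thus
\begin{equation}\label{eq:laws}
\xi_n\sim\mathcal N(0,s_n^2),\qquad S_n\sim\mathcal N(0,\lambda\wt P).
\end{equation}

\subsection{Error Probability and Power}
Let $F$ be the event that $|S_n|<d/2$ for all $n<N$. On $F$ we have $\eps_n=\xi_n$ for every $n\le N$. This is clear for $n=1$. If it holds for some $n<N$, then $X_{n+1}=\alpha S_n$ by \eqref{eq:X}, so
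\begin{equation}\label{eq:cancel}
\beta_{n+1}Y_{n+1}=\frac{S_n+Z_{n+1}/\alpha}{\gamma_n}=\xi_n-\xi_{n+1},
\end{equation}
and \eqref{eq:update} leaves $\eps_{n+1}=\xi_{n+1}$.

Decoding therefore succeeds if $F$ occurs and $|\xi_N|<\eta$. By \eqref{eq:laws} and the union bound,
\begin{equation*}
\Pr(F^c)\le(N-1)\cdot2Q\big(\sqrt{3/\lambda}\big)=(N-1)\frac{p_e}{2N}<\frac{p_e}2 .
\end{equation*}
Since $1/\big(s_N^2\Gamma_0(\frac{p_e}2)\big)=x^N$, \eqref{eq:pam} gives $\Pr(|\xi_N|\ge\eta)\le p_e/2$ whenever $M^2\le1+x^N$. For such $M$ the error probability is less than $p_e$.

As for the power, $\E X_1^2=P$. On $F$ we have $X_{n+1}=\alpha S_n$, where $\E(\alpha S_n)^2=P$. Off $F$ we have $X_{n+1}^2\le\alpha^2d^2/4=3P/\lambda$. This proves \eqref{eq:excess}.

\subsection{Capacity Gap}
Define $R^*$ by $2^{2NR^*}=1+x^N$. Then $2^{2R^*}>x$, so
\begin{equation*}
\Gamma^*<\frac{\snr}{x-1}=G\left(1+\frac1{x-1}\right)<G\,e^{1/(x-1)} .
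\end{equation*}
In decibels this reads $\Gamma_\db^*<G_\db+\Psi_3$, which is \eqref{eq:gap}.\qed

\begin{remark}\label{rem:mmse}
The theorem also holds for the MMSE setting of $\beta_{n+1}$ used in \cite{BS14}, by the same argument. Let $b=\rho/(1+\rho)$. Replace $\rho$ by $1+\rho$ in the definition of $s_n$, and put
\begin{equation*}
\beta_{n+1}=\frac{b}{\alpha\gamma_n},\qquad
\xi_{n+1}=(1-b)\xi_n-b\,\frac{\wt Z_n+Z_{n+1}/\alpha}{\gamma_n}.
\end{equation*}
The two terms of $\xi_{n+1}$ are independent, so by induction its variance is $s_n^2\big((1-b)^2+b^2/\rho\big)=s_n^2/(1+\rho)$. Hence \eqref{eq:laws} still holds, as does $\beta_{n+1}Y_{n+1}=\xi_n-\xi_{n+1}$ on $F$, and $s_N$ is no larger than before. This recovers the variance recursion of \cite{BS14}, which the proof above does not need.
\end{remark}

\section{Notes on Implementation}\label{sec:implem}

The excess power in \eqref{eq:excess} arises because one aliasing event corrupts the later transmissions. Under zero forcing this is easy to prevent: the next error involves only the latest two channel uses, so the terminals can work from those alone. Keep the parameters \eqref{eq:param}. Let $B_1=\gamma_1\wh\Theta_1$, $A_1=\gamma_1\Theta$, and
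\begin{align*}
B_{n+1}&=\sqrt\rho\,\big(\wt X_n-Y_{n+1}/\alpha\big),\\
A_{n+1}&=\sqrt\rho\,\big(\wt Y_n-X_{n+1}/\alpha\big).
\end{align*}
Terminal B knows $B_n$, and Terminal A knows $A_n$. Use $B_n$ in place of $\gamma_n\wh\Theta_n$ in \eqref{eq:B}, and $A_n$ in place of $\gamma_n\Theta$ in \eqref{eq:A}. Leave \eqref{eq:update} and the decoder as they are.

\begin{proposition}\label{prop}
The modified scheme satisfies the conclusions of Theorem~\ref{thm} and meets both constraints in \eqref{eq:power} with no excess.
\end{proposition}

\begin{proof}
Since $\gamma_{n+1}=\sqrt\rho\,\gamma_n$, we have $B_n-A_n=\gamma_n\xi_n$ for all $n$, whether or not aliasing has occurred. Thus $X_{n+1}=\alpha\,\Md{S_n}$ always, and $\E X_{n+1}^2\le\alpha^2\,\E S_n^2=P$. The dither $V_n$ is independent of $B_n$, so $\E\wt X_n^2=\wt P$. On $F$, \eqref{eq:cancel} holds for all $n<N$, whence $\eps_N=\xi_N$. The bounds on the error probability and on the gap follow as in Section~\ref{sec:proof}.
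\end{proof}

\section{Discussion}\label{sec:disc}

The proof accounts for each term of \eqref{eq:gap}. The first is the PAM penalty, paid once and spread over $N$ rounds. The factor $\Psi_1$ is the increase in noise caused by adding $\wt Z_n$ to $Z_{n+1}/\alpha$. The factor $\Psi_2$ pays for the room that $\wt Z_n$ occupies inside the modulo interval. Finally, $\Psi_3$ covers the difference between $x$ and $x-1$.

Zero forcing gives up a factor of $1+1/\rho$ per round relative to MMSE estimation. This is negligible at high $\snr$, about $0.015\,\db$ when $\snr_\db=25$, $\dsnr_\db=20$, $N=19$ and $p_e=10^{-6}$. At low $\snr$ the factor matters, and the variance formula of \cite{BS14}, recalled in Remark~\ref{rem:mmse}, gives a smaller gap than \eqref{eq:gap} does. It is the better tool for designing a system in that regime, but Theorem~\ref{thm} does not depend on it.

\end{document}
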